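# Selection of cross-symmetric dipolar solitons at small norms in double-well chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study broad solitons of a dipolar condensate in a chain of double wells, keeping the full long-range interaction and an arbitrary orientation of the dipoles. For net attraction and generic parameters, we prove that there are exactly two fundamental solitons at small norms, one on-site and one off-site cross-symmetric. One of them is the stable ground state and the other is unstable. The choice is made by the sign of an explicit constant $K$, which also gives the exact asymptotics of the exponentially small Peierls–Nabarro barrier. We prove that $K$ takes both signs, whatever the hopping rates and the contact interaction. Hence off-site solitons, previously found in this system at large norms, are ground states at arbitrarily small norms. Intermediate asymmetric solitons exist too, in exponentially narrow windows of the dipole angle.

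## I. Introduction

Dipole-dipole interactions make the nonlinearity of a Bose–Einstein condensate nonlocal and anisotropic [1]. In deep optical lattices they support discrete solitons [2]. Numerical studies show that intersite nonlinearity can transfer stability from site-centered solitons to bond-centered ones, through intermediate asymmetric states [3,4].

Fan *et al.* [5] introduced a chain of double wells with obliquely oriented dipoles. They found numerically two species of *cross-symmetric* solitons, on-site and off-site, separated by a thin layer of asymmetric states. Their off-site solitons appear near the angle $0.196\pi$, for well separations $0.1<D<0.62$, above a threshold norm (about $3$ at $D=0.4$). Spontaneous breaking of the cross-symmetry was then studied, also numerically [6].

At small norms the solitons are broad, and the two species have the same energy to all algebraic orders. For scalar lattices with on-site nonlinearity, Jenkinson and Weinstein proved that both species exist and bounded the energy difference from above [7]. Such a bound does not decide which species is stable, or whether others exist. Formal exponential asymptotics [8], checked by multiprecision computations [9], select the on-site soliton in cubic lattices with short-range coupling. Related methods locate points of vanishing pinning in saturable lattices [10]. We know of no corresponding result for a dipolar nonlinearity.

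Our aim is to solve this selection problem rigorously for the system of Ref. [5]. We classify its broad solitons and show that both species occur as ground states, including in the setting of Ref. [5], with no contact interaction and equal hopping rates.

Describing the Fourier tail of a soliton by a Volterra equation is an idea from formal wavenumber-domain asymptotics [11]. Its counterpart in the rigorous theory of maps is the inner equation [12]. We combine it with a band-limited approximation and a standard variational reduction. The selection constant then becomes an integral over umklapp processes, whose sign can be established by inequalities.

The model is set out in Sec. II. Broad solitons are classified in Sec. III. Section IV treats the sign of $K$ and the intermediate solitons, and Sec. V concludes.

## II. The model

The wave functions in the two rows of wells obey

$$i\dot\psi_n=-\frac C2(\psi_{n+1}+\psi_{n-1})-J\phi_n+\Big[\sigma|\psi_n|^2+\sum_m\big(F_{n-m}|\psi_m|^2+G_{n-m}|\phi_m|^2\big)\Big]\psi_n\tag{1}$$

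and the same equation with $\psi\leftrightarrow\phi$, $G_k\to G_{-k}$. Here $n\in\mathbb Z$, $C,J,D>0$, $0\le\theta\le\pi/2$, $F_0=0$, and

$$F_k=\frac{1-3\cos^2\theta}{|k|^3},\qquad G_k=\frac{k^2+D^2-3(k\cos\theta+D\sin\theta)^2}{(k^2+D^2)^{5/2}}.$$

The sum includes the vertical interaction $G_0$. It is part of the kernel and of the discussion in Ref. [5], although the sum there is labelled $m\ne n$. The couplings $G_0$ and $F_k$ vanish at $\theta_1=\arcsin(1/\sqrt3)$ and $\theta_2=\arccos(1/\sqrt3)$, respectively. The norm $P=\sum(|\psi_n|^2+|\phi_n|^2)$ and the Hamiltonian $H$ are conserved. A *ground state* minimizes $H$ at fixed $P$.

We assume that the net attraction is positive:

$$\gamma=-\sigma-\sum_k(F_k+G_k)>0.$$

Since $\gamma$ is affine in $\cos^2\theta$, this condition defines an interval of angles. For $\sigma\le0$ the interval contains $[\theta_1,\theta_2]$ at every $D$.

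Put $(\psi,\phi)=\sqrt{C/\gamma}\,u\,e^{-i\mu t}$ with $\mu=-C-J-C\epsilon^2/2$. Stationary states solve

$$Au=N(u)\equiv2u\,(w*|u|^2),\qquad w_k=-\frac1\gamma\begin{pmatrix}\sigma\delta_{k0}+F_k&G_k\\G_{-k}&\sigma\delta_{k0}+F_k\end{pmatrix}.\tag{2}$$

Products of vectors are taken componentwise. Write $u_\pm=(u_1\pm u_2)/2$, $\mathbf 1=(1,1)$, $\mathsf Pu=u_+\mathbf 1$ and $\omega(q)=2-2\cos q$. The operator $A$ has symbol $\epsilon^2+\omega$ on $u_+$ and $\epsilon^2+\omega+4J/C$ on $u_-$. We denote it by $A_0$ at $\epsilon=0$. Equation (2) is the critical point equation for

$$\mathcal S(u)=\tfrac12\langle u,Au\rangle-\tfrac12\langle|u|^2,w*|u|^2\rangle=\gamma C^{-2}(H-\mu P).$$

The kernel satisfies $\sum(1+|k|)^{7/4}|w_k|<\infty$. Its symbol $\hat w(q)=\sum w_ke^{-ikq}$ obeys

$$\hat w(0)\mathbf 1=\mathbf 1,\qquad \hat w(q)^T=\hat w(-q),\qquad w_+(q)\equiv\tfrac12\mathbf 1\cdot\hat w(q)\mathbf 1=1+O(|q|^{7/4}).\tag{3}$$

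A soliton is on-site cross-symmetric if $\phi_n=\psi_{-n}$, and off-site cross-symmetric if $\phi_n=\psi_{1-n}$.

Let $s(z)=\epsilon\,\mathrm{sech}\,\epsilon z$ and $s^x_n=s(n-x)\mathbf 1$. We use the scaled energy norm $\|\xi\|^2=\epsilon^{-3}\langle\xi,A\xi\rangle$, for which

$$\|\xi\|_{\ell^2}\le\epsilon^{1/2}\|\xi\|,\quad\|\xi\|_{\ell^\infty}\le c\epsilon\|\xi\|,\quad\|\nabla\xi\|_{\ell^2}+\|\xi_-\|_{\ell^2}\le c\epsilon^{3/2}\|\xi\|.\tag{4}$$

Constants $c$ are independent of $\epsilon$. A soliton is *fundamental* if $\|u-e^{i\alpha}s^x\|\le\delta_0$ for some real $\alpha,x$, where $\delta_0$ is small and fixed. This excludes multi-hump bound states.

## III. Broad cross-symmetric solitons

### A. The selection constant

Consider the two-component Volterra equation, with convolutions over $[0,q]$,

$$\hat A_0U=2\,U*\big(\hat w\,(U*U)\big),\qquad U(q)=\mathbf 1+O(q^{3/2}).\tag{5}$$

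Let $U^<$ equal $U$ on $[0,\pi]$ and vanish elsewhere. Define

$$K=\frac12\int_0^{2\pi}R(2\pi-q)\cdot\hat w(q)R(q)\,dq,\qquad R=U^<*U^<.\tag{6}$$

This integral sums the interactions of four momenta in $[0,\pi]$ that add up to the reciprocal lattice vector. The dot product is bilinear.

**Theorem 1.** *Let $\gamma>0$ and $K\ne0$. For all sufficiently small $\epsilon$:*

*(a) Up to phase and lattice translations, there are exactly two fundamental solitons. Both are positive. One is on-site and the other is off-site cross-symmetric. Both have $P=(4C/\gamma)\,\epsilon\,(1+o(1))$ and $dP/d\mu<0$.*

*(b) The Peierls–Nabarro barrier is*

$$(H-\mu P)_{\rm off}-(H-\mu P)_{\rm on}=\frac{8\pi C^2}{\gamma}\,\big(K+o(1)\big)\,e^{-\pi^2/\epsilon}.$$

*(c) If $K>0$, the on-site soliton is orbitally stable and the off-site one is linearly unstable. If $K<0$, the roles are reversed. At every sufficiently small norm, the stable soliton is the unique ground state up to phase and translations.*

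In particular, the Vakhitov–Kolokolov condition $dP/d\mu<0$ holds for both species and is not sufficient for stability.

To solve Eq. (5), let $X$ be uniformly distributed on the simplex $X_i\ge0$, $X_1+X_2+X_3=1$. Then Eq. (5) reads

$$U(q)=\mathcal TU(q)\equiv q^2\hat A_0(q)^{-1}\,\mathbb E\big[U(qX_1)\,\hat w(q-qX_1)\big(U(qX_2)U(qX_3)\big)\big].$$

Put $\mathcal Lf(q)=3\,\mathbb Ef(qX_1)$, so that $\mathcal Lq^n=6q^n/[(n+1)(n+2)]$.

**Lemma 1.** *(i) Suppose $0\le\delta(q)\le cq^{3/2}$ and $\delta\le k(q)\mathcal L\delta$, where $k$ is bounded and $k(0^+)=1$. Then $\delta=0$.*

*(ii) Equation (5) has a unique continuous solution on $[0,2\pi)$. It depends continuously on $w$ in the norm $\sum(1+|k|)^{7/4}|w_k|$, and analytically on the parameters.*

*Proof.* (i) Since $\mathcal Lq^{3/2}=\frac{24}{35}q^{3/2}$, $\delta$ vanishes near $0$. Gronwall's inequality applies further on, because $\mathcal L\delta\le(6/q)\int_0^q\delta$.

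(ii) As $q\to0$ we have $q^2\hat A_0^{-1}\to\mathsf P$, and $\mathsf P\hat w(0)=\mathsf P$. For bounded functions tending to $\mathbf 1$ at $0$, this gives

$$|\mathcal TU-\mathcal T\tilde U|\le k(q)\,\mathcal L|U-\tilde U|,\qquad k(0^+)=1.\tag{7}$$

Also $\mathcal T\mathbf 1=\mathbf 1+O(q^{7/4})$. So $\mathcal T$ is a contraction on the set $|U-\mathbf 1|\le q^{3/2}$ over a short interval $[0,q_0]$. On $[q_0,2q_0]$ at most one argument $qX_i$ exceeds $q_0$, so the equation is a linear Volterra equation for the new values. Repeating this step covers $[0,2\pi)$. All iterations converge locally uniformly in the parameters, and uniqueness follows from (i). ∎

### B. A band-limited soliton

The operators in Eq. (2) involve only integer shifts, so they also act on functions of a real variable $z$. Let $\Pi$ project onto momenta $|q|\le Q=3\pi/2$. The equation $Av=\Pi N(v)$ is invariant under all translations.

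**Lemma 2.** *For small $\epsilon$, the equation $Av=\Pi N(v)$ has a real solution with $v_2(z)=v_1(-z)$. The function $U_\epsilon=(2\pi)^{-1}e^{\pi q/2\epsilon}\hat v(q)$ satisfies*

$$\big|U_\epsilon(q)-(1+e^{-\pi q/\epsilon})^{-1}\mathbf 1\big|\le c(\epsilon+q)^{3/2},\qquad0\le q\le Q,\tag{8}$$

*and $U_\epsilon\to U$ pointwise on $(0,Q)$.*

*Proof.* The norms $\|f\|_b=(2\pi)^{-1}\int e^{bq}|\hat f|\,dq$ are submultiplicative. Since $\hat s=\pi\,\mathrm{sech}(\pi q/2\epsilon)$,

$$\rho(b)\equiv\|s\|_b=\epsilon/\cos\epsilon b,\qquad0\le b<\pi/2\epsilon.$$

*Existence.* Put $v=\epsilon W(\epsilon z)$, with $W$ cross-symmetric and $(1+|k|)\hat W\in L^1\cap L^\infty$. The multiplier $\epsilon^2\Pi A^{-1}$ differs from $(1+k^2)^{-1}\mathsf P$ by $O(\epsilon)/(1+|k|)$, and $\hat w(\epsilon k)=\hat w(0)+O(\epsilon|k|)$. Hence the rescaled map $v\mapsto\Pi A^{-1}N(v)$ is $O(\epsilon)$-close in $C^1$ to a map with fixed point $\mathrm{sech}\,\mathbf 1$.

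The derivative at that fixed point is compact. It has no eigenvalue $1$, because $W_+$ is even while the bounded solutions of $f''-f+6\,\mathrm{sech}^2f=0$ are odd. The implicit function theorem gives a solution with $\|v-s\mathbf 1\|_0=O(\epsilon^2)$. By symmetry, $|\hat v|$ is even.

*Weighted estimate.* Suppose that $\|v-s\mathbf 1\|_b\le\rho\le1$. The equation and Hölder's inequality give

$$\|v_-\|_b+\|\partial^2v\|_b\le c\rho^3,\qquad\big\||\partial|^{3/2}v\big\|_b\le c\rho^{5/2}.$$

Both $w_+$ and $\mathbb 1_{|q|\le Q}(\epsilon^2+q^2)/(\epsilon^2+\omega)$ equal $1+O(|q|^{3/2})$. Therefore $f=v_+-s$ solves

$$(\epsilon^2-\partial^2)f=6s^2f+6sf^2+2f^3+\mathcal R,\qquad\|\mathcal R\|_b\le c\rho^{9/2}.\tag{9}$$

Each term of $\mathcal R$ is trilinear, and its bound contains a factor $v_-$ or $|\partial|^{3/2}v$.

Let $m(b)=\|f\|_b$. At $b=0$, the inverse of $\epsilon^2-\partial^2-6s^2$ on even functions has norm $O(\epsilon^{-2})$, so $m(0)\le c\epsilon^{5/2}$. Also $m'(0)=0$. Taking norms in Eq. (9) gives

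$$m''+\epsilon^2m\le6\rho^2m+c\rho m^2+c\rho^{9/2}.$$

The function $\Psi=\rho^{5/2}\cosh3\epsilon b$ satisfies $\Psi''\ge8\rho^2\Psi$, because $(\rho^{5/2})''=(\frac{35}4\rho^2-\frac{25}4\epsilon^2)\rho^{5/2}$. Fix $M_0$ large and then $\rho_0$ small. While $m\le M_0\Psi$ and $\rho\le\rho_0$, we get $m''\le M_0\Psi''$, so $M_0\Psi-m$ stays positive. The initial supposition also persists. Thus

$$\|v-s\mathbf 1\|_b\le c\rho^{5/2}\quad\text{for }0\le b\le b_0,\qquad\rho(b_0)=\rho_0.\tag{10}$$

*Pointwise estimate.* Let $M=\sup e^{b_0|q|}|\hat v(q)|$. For $0\le q\le Q$, choose $b$ with $\rho(b)=\min(\rho_0,\epsilon+q)$. Then $(b_0-b)q\le\pi/2$.

Expand $N(v)$ about $s\mathbf 1$ and apply Young's inequality with one factor in the weighted supremum norm. Take this factor to be $s$ whenever possible. The result is

$$e^{b_0q}|\hat v(q)|\le c(\epsilon+q)^{-2}\big[\rho^2+\rho^5(M+2\pi)\big].$$

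So $M\le c+c\rho_0^3M$, and $M$ is bounded if $\rho_0$ is small.

Now estimate the right side of Eq. (9) in the same way, keeping the small factor of each term in $\|\cdot\|_b$. This gives $(\epsilon^2+q^2)e^{bq}|\hat f|\le c\rho^{7/2}$. Likewise $e^{bq}|\hat v_-|\le c\rho^2$. Since $(\pi/2\epsilon-b)q$ is bounded, Eq. (8) follows.

*Limit.* The $U_\epsilon$ are uniformly bounded, and $\int_{q<0}|U_\epsilon|=O(\epsilon)$. Hence $U_\epsilon=\mathcal TU_\epsilon+o(1)$ at each $q\in(0,Q)$. Along any sequence $\epsilon\to0$, the function $\delta=\limsup|U_\epsilon-U|$ is $O(q^{3/2})$. By Eq. (7) and Fatou's lemma, it satisfies the hypothesis of Lemma 1(i). So $\delta=0$. ∎

### C. The pinning potential

Sample $v$ on the lattice by setting $v^x_n=v(n-x)$. By Eq. (8), $v^x-s^x$ and its derivatives in $\epsilon x$ are $O(\epsilon^{1/2})$ in the norm $\|\cdot\|$. The residual of $v^x$ in Eq. (2) is the sample of $-(1-\Pi)N(v)$. Together with its $x$-derivatives, it is therefore $O(e^{-3\pi^2/4\epsilon})$ in $\ell^2$.

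By Eq. (4), the derivatives of $\epsilon^{-3}\mathcal S$ are uniformly bounded on bounded sets. Let $L_+$ and $L_-$ be the Hessians in the real and imaginary directions at a real $u$ with $\|u-s^x\|\le\delta_0$. Then

$$\langle\xi,L_\pm\xi\rangle=\langle\xi,A\xi\rangle-2c_\pm\sum_ns(n-x)^2\xi_{+,n}^2+O(\delta_0+\epsilon)\langle\xi,A\xi\rangle,$$

with $c_+=6$ and $c_-=2$.

The Pöschl–Teller problem $f-f''=\lambda\,\mathrm{sech}^2f$ has simple eigenvalues $\lambda=2,6,12,\dots$. Its first two eigenfunctions are $\mathrm{sech}$ and $\mathrm{sech}'$. Piecewise linear interpolation and the min-max principle now locate the spectra of $A^{-1}L_\pm$, up to $O(\delta_0)+o(1)$:

- For $L_+$ there are simple eigenvalues $-2$ and $0$, the latter in the direction $\partial_xv^x$. The rest is at least $1/2$.
- For $L_-$ there is a simple eigenvalue $0$. The rest is at least $2/3$.

For a complex fundamental soliton, the real and imaginary parts both lie in the kernel of $L_-=A-2w*|u|^2$. The same estimate applies to this operator, so $L_-\ge0$ and its kernel is one-dimensional. By the Perron–Frobenius theorem, $u$ is positive up to a phase.

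Write a real $u$ near the curve $v^x$ as $v^x+\xi$, with $\xi$ orthogonal to $\partial_xv^x$ for $\|\cdot\|$. The Hessian is uniformly invertible on that complement. So the projected equation has a unique small solution $\xi(x)$, of the size of the residual up to powers of $\epsilon$.

Fundamental solitons then correspond exactly to critical points of

$$V(x)=\mathcal S(v^x+\xi(x)).$$

If $V''\ne0$ at such a point, $L_+$ is invertible. It has one negative eigenvalue when $V''>0$, and two when $V''<0$. The function $V$ is even and 1-periodic. By uniqueness, its critical points $x=0$ and $x=1/2$ give on-site and off-site cross-symmetric solitons.

The difference $V(x)-\mathcal S(v^x)$ is *quadratic* in the residual. In $C^2$ it is $O(e^{-3\pi^2/2\epsilon})$ up to powers of $\epsilon$, far below $e^{-\pi^2/\epsilon}$. This is why $Q$ was chosen larger than $\pi$.

Let $\mathcal E=\frac12v\cdot Av-\frac12v^2\cdot(w*v^2)$, an even function of $z$. Poisson summation gives

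$$\mathcal S(v^x)=\sum_j\hat{\mathcal E}(2\pi j)e^{-2\pi ijx},\qquad|\hat{\mathcal E}(2\pi j)|\le ce^{-\pi^2|j|/\epsilon},$$

with finitely many terms. The first coefficient is $-2\pi K_\epsilon e^{-\pi^2/\epsilon}$, where

$$K_\epsilon=\tfrac12\big[R_\epsilon*\hat wR_\epsilon-U_\epsilon*\hat AU_\epsilon\big](2\pi),\qquad R_\epsilon=U_\epsilon*U_\epsilon,$$

and the outer convolutions include the dot product.

By Lemma 2 and dominated convergence, $U_\epsilon$ may be replaced in the limit by $U$ restricted to $[0,Q]$. At most one of four positive momenta with sum $2\pi$ exceeds $\pi$. By Eqs. (3) and (5), the quartic terms with such a momentum add up to

$$\int_\pi^QU(q)\cdot\hat A_0(2\pi-q)\,U(2\pi-q)\,dq.$$

This cancels the quadratic term exactly, and what remains is Eq. (6). Thus $K_\epsilon\to K$, and $K$ is real.

Since $V'$ vanishes at half-integers and $\pi^2/2>4$, we obtain, uniformly in $x$,

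$$V'(x)=8\pi^2e^{-\pi^2/\epsilon}\sin2\pi x\,\big[K_\epsilon+O(e^{-4/\epsilon})\big].\tag{11}$$

If $K\ne0$, the only critical points are the integers and half-integers, and they are nondegenerate. This proves the count in (a). Integrating from $0$ to $1/2$ proves (b).

### D. Stability and ground states

On the cross-symmetric subspace, $L_+$ is uniformly invertible, so each branch is smooth in $\epsilon$. It obeys $L_+\partial_\epsilon u=-2\epsilon u$. The function $\partial_\epsilon s^x$ solves the same equation up to a relative error $o(1)$. Hence $d\|u\|_{\ell^2}^2/d\epsilon=4+o(1)$, which completes (a).

We use the Grillakis–Shatah–Strauss criterion [13] in the following form. Suppose that $L_-\ge0$ has an isolated kernel spanned by $u$, that $L_+$ is invertible, and that $dP/d\mu<0$. If $L_+$ has one negative eigenvalue, the soliton is orbitally stable. If it has two, the linearized equation has a positive real eigenvalue. Together with Eq. (11), this gives the stability statements in (c).

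It remains to identify the ground states. Fix $\|u\|_{\ell^2}^2=4\epsilon_1$, with $\epsilon_1$ small, and minimize $\mathcal S$ with $A$ replaced by $A_0$. The trial function $s^0$ makes the infimum $E$ negative, and scaling gives $E(\lambda P)<\lambda E(P)$ for $\lambda>1$. As $w$ is summable, concentration-compactness yields a minimizer, as in Ref. [14].

The Gagliardo–Nirenberg inequality gives $\langle u,A_0u\rangle\le c\epsilon_1^3$. By Eq. (4), the quartic form then differs from $2\sum|u_+|^4$ by $O(\epsilon_1^4)$. So, as $\epsilon_1\to0$, the rescaled interpolants of $u_+$ form a minimizing sequence for the continuum cubic Schrödinger energy, and the rescaled energy of $u_-$ vanishes.

Such sequences converge in $H^1$ to $\mathrm{sech}$, up to phase and translation [15]. The minimizer is therefore a fundamental soliton with $\epsilon/\epsilon_1\to1$. At a constrained minimum $L_+$ has at most one negative eigenvalue, so it is the stable species. Monotonicity of $P(\epsilon)$ gives uniqueness, and Theorem 1 is proved. ∎

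## IV. Off-site ground states and intermediate solitons

### A. The selection constant changes sign

Define angles $\theta_\pm(D)$ by

$$3\sin^2\theta_\pm=1+\nu_\pm D^3,\qquad\nu_-=\sigma+\tfrac{20}3-4\zeta(3),\qquad\nu_+=\sigma+3\zeta(3).$$

**Theorem 2.** *Let $C,J>0$ be arbitrary.*

*(a) For every real $\sigma$ and all sufficiently small $D$, we have $\gamma>0$ on $[\theta_-,\theta_+]$ and $K(\theta_-)<0<K(\theta_+)$.*

*(b) For every $\theta<\theta_2$ and $\sigma=(3\cos^2\theta-1)(2\zeta(3)-10/3)$, we have $\gamma>0$ and $K<0$ at all sufficiently large $D$.*

*(c) At fixed $(D,\theta)$, the zeros of $K$ in $\sigma$ are isolated. At fixed $\sigma\le0$, its zeros in the $(D,\theta)$ plane have measure zero.*

Thus, even for $\sigma=0$ and $C=J=1$, there is an open set of $(D,\theta)$ in which the off-site soliton is the ground state at all small norms. The on-site soliton is unstable there.

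*Proof.* Let $\Phi(q)=\sum_{k\ge1}(1-\cos kq)/k^3$. Send $D\to0$ with $3\sin^2\theta=1+\nu D^3$. Then $G_0=-\nu$, while $F_k,G_k\to-|k|^{-3}$ for $k\ne0$, with convergence in the norm of Lemma 1. The limiting kernel is even. So $U_1=U_2$, and Eq. (5) becomes scalar, with symbol

$$w(q)=1-\tau\Phi(q),\qquad\tau=\frac4{\nu-\sigma+4\zeta(3)}.$$

At $\nu_+$ we have $\tau=1/\Phi(\pi)$. Then $w\ge0$, so $U>0$ and $K>0$. At $\nu_-$ we have $\tau=3/5$, and $K<0$ by Lemma 3 below. Continuity proves (a).

In (b), $G\to0$ in the same norm as $D\to\infty$, and the limit again has $\tau=3/5$.

For (c), $K$ is analytic wherever $\gamma>0$. It has a positive limit as $\sigma\to-\infty$, where $w\to1$. For $\sigma\le0$ the set $\{\gamma>0\}$ is connected, by Sec. II, and $K\not\equiv0$ on it by (a). ∎

The sign change forces the existence of asymmetric states.

**Theorem 3.** *Fix $C,J,\sigma,D$. Let $\Theta$ be a closed interval of angles on which $\gamma>0$, with $K$ of opposite signs at its ends. For all small $\epsilon$ and each $x\in(0,1/2)$, some $\theta\in\Theta$ admits a fundamental soliton centered at $x$, with neither cross-symmetry. All angles in $\Theta$ that admit asymmetric fundamental solitons lie in a bounded number of intervals of length $O(e^{-4/(l\epsilon)})$. These intervals tend to the zeros of $K$, and $l$ is the largest order of those zeros.*

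*Proof.* By Eq. (11), $V'(x)$ changes sign along $\Theta$. This gives the soliton. It is asymmetric because the decomposition $u=v^x+\xi$ is unique.

Conversely, an asymmetric soliton requires $|K_\epsilon(\theta)|\le ce^{-4/\epsilon}$. The proof of Lemma 2 also applies to complex $\theta$ near $\Theta$, with $|u|^2$ replaced by $u^2$. So the $K_\epsilon$ are analytic, uniformly bounded, and converge locally uniformly to $K$. By Hurwitz's theorem, near a zero of order $l$ we have $|K_\epsilon|\ge c^{-1}\prod_{j=1}^l|\theta-\theta_{j,\epsilon}|$, with the $\theta_{j,\epsilon}$ tending to that zero. The bound on the lengths follows. ∎

### B. Negativity of the umklapp integral

**Lemma 3.** *For the scalar symbol $w=1-\frac35\Phi$, the constant $K$ is negative.*

*Proof.* We bound $U$ from both sides and compare the positive and negative parts of Eq. (6). All decimals below come from the elementary expressions displayed.

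**Step 1: symmetrization.** Put $\chi=q^2/\omega$ and $\bar w=\frac13\sum_iw(q-qX_i)$. Equations (5) and (6) become

$$U(q)=\chi\,\mathbb E\Big[\bar w\prod_{i=1}^3U(qX_i)\Big],\qquad K=\frac{2\pi^3}3\Big\langle\kappa\prod_{i=1}^4U(q_i)\Big\rangle.$$

The brackets denote the uniform average over $q_i\in[0,\pi]$ with $\sum q_i=2\pi$, and

$$\kappa=\tfrac13\sum_{j=1}^3w(\pi+d_j),\qquad d_j=q_1+q_{j+1}-\pi.$$

The domain is the octahedron $\sum|d_j|\le\pi$. Let

$$y=3|d|^2/\pi^2=3\pi^{-2}\sum(q_i-\pi/2)^2.$$

The inscribed ball $y\le1$ has volume fraction $\pi/3\sqrt3$, and $\langle y\rangle=9/10$. Therefore

$$\langle(1-y)_+\rangle=\frac{2\pi}{15\sqrt3}>0.2418,\qquad\langle(y-1)_+\rangle<0.1419.$$

**Step 2: the kernels.** On $[0,\pi]$, $\Phi$ is increasing, and

$$\Phi''=-\ln(2\sin\tfrac q2),\qquad\Phi(\tfrac{2\pi}3)=\tfrac{13}9\zeta(3),\qquad\Phi(\pi)=\tfrac74\zeta(3).$$

Apart from its first term, the expansion of $\Phi$ at $0$ has positive coefficients. Evaluating the remainder at $\pi$ gives

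$$\frac{q^4}{288}\le\Phi-\frac{q^2}2\Big(\frac32-\ln q\Big)\le0.0036\,q^4.\tag{12}$$

Maximizing the resulting concave bound on $\Phi/q$ gives $\Phi\le0.843q$. Hence

$$0\le1-\bar w\le1.06\,q/\pi.\tag{13}$$

The function $\Phi$ is convex up to $\pi/3$ and concave afterwards. Its tangent at $2\pi/3$ has slope $0.6766\ldots$ and is positive at $0$, so it lies above $\Phi$. Put $I=[2.98,\pi]$. The tangent bound gives

$$\bar w\ge-\eta(q),\quad\eta=\big(0.042-0.27(\pi-q)\big)_+;\qquad\kappa\ge-0.086\ \text{ if some }q_i\in I.\tag{14}$$

It also gives $\bar w>0$ for $q\le2.98$, so $U>0$ there.

Finally, $\Phi(\pi)-\Phi(\pi-d)\le\frac{\ln2}2d^2-\frac{d^4}{96}$ and $d^4\ge3d^2-\frac94$. Thus

$$\kappa\le0.2075\,(y-1.195).\tag{15}$$

**Step 3: upper bound.** Let $Z=4q/3$ and $B(q)=(1+Z)e^{-Z}$. Then

$$\prod_iB(qX_i)=e^{-Z}(1+Z+Z^2e_2+Z^3e_3),$$

where $e_2,e_3$ are the elementary symmetric polynomials in $X$. Its mean is

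$$\Sigma=p(Z)e^{-Z},\qquad p=1+Z+Z^2/4+Z^3/60.$$

The polynomial $p$ has three negative zeros.

Let $w_B$ be the mean of $\bar w$ with weight $\prod B(qX_i)$. This weight is a mixture of the following three, where $\beta=1-X_1$.

| Weight | Density of $\beta$ | $\mathbb E\beta^2(\frac32-\ln\beta)$ | $\mathbb E\beta^2$ | $\mathbb E\beta^4$ |
|---|---|---|---|---|
| $1$ | $2\beta$ | $7/8$ | $1/2$ | $1/3$ |
| $e_2$ | $8\beta^2-\frac{20}3\beta^3$ | $586/675$ | $22/45$ | $13/42$ |
| $e_3$ | $20\beta^3(1-\beta)$ | $380/441$ | $10/21$ | $5/18$ |

In the last two rows, $\mathbb E\beta^2(\frac32-\ln q\beta)$ falls below its first-row value by at most $0.024(0.62-\ln q)_+$. Their total probability is at most $2q/9$, so the loss is below $0.004$. By Eq. (12),

$$w_B\le1-q^2\big(0.2613-0.15\ln q+0.000578\,q^2\big).\tag{16}$$

We claim that

$$w_B+\eta\le e^{-q^2/4}\quad\text{on }[0,\pi].\tag{17}$$

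Put $t=q^2/4$. Where $\eta=0$, it suffices by Eq. (16) that

$$\ell(t)\equiv(1-e^{-t})/t+0.3\ln t\le0.6293+0.0092\,t.$$

The function $\ell$ increases, since $\max_t[1-(1+t)e^{-t}]/t<0.299$. Its values at $t=0.9,\,1.2,\,1.5,\,2.5$ are below $0.6278,\,0.6371,\,0.6396,\,0.6421$. This proves the inequality on each of the four successive intervals.

On $I$ there is no loss from the mixture, and $\mathbb E\beta^4>0.31$. So there

$$w_B\le1-q^2(0.2625-0.15\ln q+0.00064\,q^2).$$

Where $\eta>0$, the sum of this bound and $\eta$ is increasing. At $\pi$ it is below $0.084<e^{-\pi^2/4}$. This proves Eq. (17).

The series $\ln\chi=q^2/12+q^4/1440+\cdots$ has positive coefficients. Hence $\ln\chi\le0.092q^2$ on $[0,\pi]$, and $\chi e^{-q^2/4}\le e^{-0.158q^2}$.

Next we check that $B$ is a supersolution, that is, $\chi\,\mathbb E[|\bar w|\prod B]\le B$.

- For $q\le1.5$, use $1/\chi\ge1-q^2/12$. It suffices that $(1-w_B)/q^2\ge(\frac{19}{36}+\frac{61}{540}Z)/p$. The right side is at most $0.55/(1+1.2q)$. The function $0.55/(1+1.2q)+0.15\ln q$ increases and is below $0.258$ at $q=1.5$, so Eq. (16) applies.
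- For $1.5\le q\le2.98$, it suffices that $\ln[p/(1+Z)]\le0.158q^2$. At $q=1.5$ the two sides are $0.320\ldots$ and $0.355\ldots$. Beyond that point, their $Z$-derivatives are below $0.34$ and above $0.35$, respectively.
- On $I$, we have $\chi(w_B+2\eta)<0.38$, while $(1+Z)/p>0.48$.

Lemma 1(i), applied to $(|U|-B)_+$, now gives $|U|\le B$.

Insert this bound into the equation for $U$. The product $\prod U(qX_i)$ can be negative only if some $qX_i\in I$. That event has probability below $0.008$. On it, $\prod B<0.094$ and $3\bar w\ge w(0.162)+2w(\pi)>0$. Since $\Sigma\ge\Sigma(\pi)>0.163$, Eqs. (14) and (17) give

$$-\chi(\eta+0.005)\Sigma\le U\le e^{-0.158q^2}\Sigma,\qquad|U|\le e^{-0.158q^2}\Sigma.\tag{18}$$

The function $-\ln\Sigma=Z-\ln p$ has a negative third derivative. It therefore lies above the parabola that is tangent to it at $Z=1$ and meets it at $Z=4\pi/3$. This yields

$$-\ln\Sigma\ge0.181+0.316(Z-1)+0.06(Z-1)^2.$$

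Using $\sum q_i=2\pi$, we conclude that

$$\prod_{i=1}^4|U(q_i)|\le e^{-3.954-0.87y}.\tag{19}$$

**Step 4: lower bound.** Let $r=q/\pi$ and $h=-\ln U$ for $r\le0.9$. By Eq. (12),

$$\mathbb E(1-\bar w)\le\varphi\equiv1.481\,r^2(0.606-\ln r)+0.071\,r^4.$$

The function $E(t)=-t^{-1}\ln(1-t)$ is increasing. So Eq. (13) gives $\mathbb E(-\ln\bar w)\le\varphi\,E(1.06r)$. Evaluating the tail of the series of $E$ at $r=0.9$ shows that

$$E(1.06r)\le\tilde E\equiv\sum_{k=0}^8\frac{(1.06r)^k}{k+1}+1.71\,r^9.$$

Jensen's inequality now gives $h\le a+\mathcal Lh$, where

$$a=\varphi\tilde E-q^2/12-q^4/1440.$$

This $a$ is nonnegative on $[0,\pi]$. By Lemma 1(i), $h\le h_+\equiv(1-\mathcal L)^{-1}a$ for $r\le0.9$. Also $h_+\ge0$ on $[0,\pi]$.

Give the inscribed ball the probability density proportional to $1-y$. Each $r_i=q_i/\pi$ then has density $30r^2(1-r)^2$. The mean of $(1-\mathcal L)^{-1}r^n$ is

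$$\lambda_n=\frac{60(n+1)(n+2)}{(n-1)(n+3)(n+4)^2(n+5)}.$$

Hence the mean of $(1-\mathcal L)^{-1}(r^k\varphi)$ is

$$g_k=1.481\big(0.606\lambda_{k+2}-\lambda'_{k+2}\big)+0.071\lambda_{k+4},$$

where the prime denotes $d/dn$. Upper bounds for these numbers are:

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $g_k$ | 1.4483 | 0.4729 | 0.2421 | 0.1466 | 0.0972 | 0.0683 | 0.0501 | 0.0379 | 0.0294 | 0.0233 |

Summing with the coefficients of $\tilde E$, the mean of $h_+$ is below

$$1.9354-\frac{\pi^2}{12}\lambda_2-\frac{\pi^4}{1440}\lambda_4<1.456.$$

**Step 5: comparison.** We split $\langle\kappa\prod U\rangle$ into three parts.

First take the part of the ball where all $r_i\le0.9$. Its probability for the density of Step 4 is at least $1-4(0.00856)>0.9657$. There $-\kappa\ge0.2479(1-y)$ by Eq. (15). Jensen's inequality and $h_+\ge0$ bound this contribution from above by

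$$-0.2479\times0.2418\times0.9657\,e^{-5.824/0.9657}<-1.38\times10^{-4}.$$

Next take the remaining points where $\prod U\ge0$. For $Y\ge0$ we have $(Y-0.195)_+e^{-0.87Y}\le0.401\,Y$. By Eqs. (15) and (19), with $Y=y-1$, these points contribute at most

$$0.2075\times0.401\times0.1419\,e^{-4.824}<0.96\times10^{-4}.$$

Finally, suppose $\prod U<0$. Then $U(q_i)<0$ for some $q_i\in I$. On $I$ we have $\chi<2.468$ and $\Sigma<0.188$, and $\int_I(\eta+0.005)\,dq<0.0041$. The integral of $\prod B$ over the other three momenta is at most

$$\tfrac12(2\pi-q_i)^2\,\Sigma(2\pi-q_i)<0.9.$$

By Eqs. (14) and (18), this part contributes at most

$$\frac3{2\pi^3}\times4\times0.086\times2.468\times0.188\times0.0041\times0.9<0.29\times10^{-4}.$$

Since $0.96+0.29<1.38$, we have $K<0$. ∎

## V. Conclusion

We have classified the fundamental solitons of the dipolar double-well chain at small norms. Whenever the interaction is attractive on average and $K\ne0$, only the two cross-symmetric species exist. The sign of $K$ determines which one is the stable ground state. Both signs occur for all hopping rates and contact interactions, so the off-site species does not require a threshold norm. Between the two regimes, asymmetric solitons exist in exponentially narrow windows of the angle.

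The thresholds on $\epsilon$ and $D$ are not explicit. In particular, we have not determined the sign of $K$ at the point $(D,\theta)=(0.4,0.196\pi)$ emphasized in Ref. [5], although Eqs. (5) and (6) reduce that question to a single integral equation. The stability of the intermediate solitons, which involves higher harmonics of $V$, and the $\mathcal{PT}$-symmetric version of the chain are left open.

## References

1. T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. **72**, 126401 (2009).
2. G. Gligorić, A. Maluckov, Lj. Hadžievski, and B. A. Malomed, Phys. Rev. A **78**, 063615 (2008).
3. M. Öster, M. Johansson, and A. Eriksson, Phys. Rev. E **67**, 056606 (2003).
4. S. Rojas-Rojas, R. A. Vicencio, M. I. Molina, and F. Kh. Abdullaev, arXiv:1106.3499.
5. Z. Fan, Y. Shi, Y. Liu, W. Pang, Y. Li, and B. A. Malomed, arXiv:1612.09163.
6. Y. Li *et al.*, arXiv:1708.01116.
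7. M. Jenkinson and M. I. Weinstein, arXiv:1405.3892 and arXiv:1601.04598.
8. C. J. Lustri, P. G. Kevrekidis, and S. J. Chapman, arXiv:2501.08534; C. J. Lustri, I. Aniceto, and P. G. Kevrekidis, arXiv:2506.21120.
9. R. Kusdiantara, F. T. Adriano, and H. Susanto, arXiv:2609.27663.
10. G. L. Alfimov, A. S. Korobeinikov, C. J. Lustri, and D. E. Pelinovsky, Nonlinearity **32**, 3445 (2019).
11. G. Hwang, T. R. Akylas, and J. Yang, arXiv:1107.0331.
12. V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).
13. M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987); **94**, 308 (1990).
14. M. I. Weinstein, Nonlinearity **12**, 673 (1999).
15. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
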